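\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\kq}{{\mathcal Q}}
\newcommand{\ks}{{\mathcal S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\rH}{{\rm H}}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\diag}{\operatorname{diag}}

\title{On the number of principal polarizations of abelian varieties}
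\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number $\pi(A)$ of isomorphism classes of principal polarizations on a complex abelian variety $A$. Narasimhan and Nori proved that this number is finite and asked for a formula for it. We prove that every integer $n\geq 0$ is a value of $\pi$, already in dimension $O(\log n)$. Moreover, for every Boolean circuit we construct an abelian variety whose principal polarizations correspond bijectively to the satisfying assignments. It follows that computing $\pi(A)$ is \#P-hard, and that deciding whether $A$ has a principal polarization is NP-hard, even for quotients of products of elliptic curves by groups of $4$-torsion points. All our examples can be defined over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

A principal polarization on a complex abelian variety $A$ is an ample class in the N\'eron--Severi group $\NS(A)$ whose Riemann form is unimodular. The group $\Aut(A)$ of automorphisms fixing the origin acts on these classes, and we denote the set of orbits by $P(A)$. By a theorem of Narasimhan and Nori \cite{NN}, the number
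\[ \pi(A):=\# P(A) \]
is finite. It counts the points of the moduli space $\mathcal A_g$ whose underlying abelian variety is $A$. Narasimhan and Nori posed the problem of finding a formula for $\pi(A)$. We refer to \cite{LR} for an account of this problem, which has been solved only for special classes of varieties.

Let us first recall what happens in low dimension. An elliptic curve has exactly one principal polarization. Humbert found simple abelian surfaces with two of them (see the introduction of \cite{Ro}). Products of two isogenous CM elliptic curves were treated by Hayashida and Nishi \cite{HN}, \cite{Ha}, and their supersingular counterparts by Ibukiyama, Katsura and Oort \cite{IKO}. If $A$ is a surface and $\End(A)$ is a maximal order in a quaternion division algebra of discriminant $d$, then Rotger \cite{Ro} showed that $2\pi(A)$ equals $h(-4d)+h(-d)$ for $d\equiv 3 \pmod 4$, and $h(-4d)$ otherwise.

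In higher dimension the basic tool is Lange's description of $P(A)$ in terms of the units of $\End(A)$ \cite{La87}. It implies that $\pi(A)$ is zero or a power of $2$ when $\End(A)$ is commutative. If $E$ is an elliptic curve without complex multiplication, then $\pi(E^g)$ is the number of classes of positive definite unimodular lattices of rank $g$ \cite{La06}. Rotger \cite{Ro} proved that $\pi$ is unbounded on the simple abelian varieties of any given even dimension. Further results concern abelian varieties with a group action \cite{ACR} and abelian varieties over finite fields \cite{LT}.

The first question one would like a formula to answer is which values $\pi$ can take. The results above produce powers of $2$ and class numbers, and it is not even known which integers are class numbers of imaginary quadratic fields. To our knowledge it has remained open whether some integer is omitted by $\pi$. Our first result shows that none is.

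\begin{thm}\label{main1}
Let $n\geq 0$ and $g\geq 136\log_2(n+2)$ be integers. Then there exists an abelian variety $A$ of dimension $g$, isogenous to a product of elliptic curves, such that $\pi(A)=n$.
\end{thm}

The construction behind this theorem shows that $P(A)$ can encode the solutions of an arbitrary Boolean equation. Our conventions on circuits are fixed in Section \ref{sec:computing}.

\begin{thm}\label{main2}
For every Boolean circuit of size $k$ there exists an abelian variety $A$ of dimension at most $138k^2$, together with a bijection between $P(A)$ and the set of satisfying assignments of the circuit.
\end{thm}

The variety is obtained from the circuit by an explicit procedure. To make this precise, we fix a sequence $E_1,E_2,\dots$ of pairwise non-isogenous elliptic curves without complex multiplication, and a symplectic basis of each $\rH_1(E_i,\Z)$. For a product
\begin{equation}\label{eq:X}
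X=E_1^{n_1}\times\cdots\times E_s^{n_s}
\end{equation}
of dimension $N$, these bases identify $X[4]$ with $(\Z/4)^{2N}$.

\begin{thm}\label{main3}
Take as input integers $1\leq n_1,\dots,n_s\leq 5$ and generators of a subgroup $G\subset X[4]$.
\begin{itemize}
\item[(1)] Deciding whether $X/G$ has a principal polarization is NP-complete.
\item[(2)] Computing $\pi(X/G)$ is \#P-hard.
\end{itemize}
\end{thm}

Suppose that, in the spirit of Wilf \cite{Wi}, we ask of a formula that it can be evaluated in polynomial time. Then Theorem \ref{main3} answers the problem of Narasimhan and Nori in the negative, unless $\mathrm P=\mathrm{NP}$. It does not exclude formulas whose terms are themselves hard to compute. We also point out that our varieties are not simple and that their dimension grows with $n$. We do not know whether every $n$ occurs in one fixed dimension, or for simple abelian varieties.

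The proofs are elementary. In Section \ref{sec:prelim} we combine Lange's dictionary between polarizations and quadratic forms \cite{La06} with the familiar technique of gluing elliptic curves along torsion subgroups, as in \cite{FK}. In Section \ref{sec:forms} we observe that a positive definite unimodular form of rank $5$ which is congruent to the identity modulo $2$ has one of only six diagonals modulo $4$. This is a non-linear condition. In Section \ref{sec:construction} we show that gluing can impose arbitrary linear conditions on such diagonals, without splitting any equivalence class. The three theorems are deduced in Sections \ref{sec:range} and \ref{sec:computing}.

In Section \ref{sec:Q} we choose the curves $E_i$ so that the varieties of Theorems \ref{main1} and \ref{main2}, with all their endomorphisms and polarizations, are defined over $\Q$.

\section{Preliminary work}\label{sec:prelim}

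We begin by translating the problem into a question about lattices.

\subsection{Multiplicativity for non-isogenous products}

\begin{lemma}\label{mult}
If $A$ and $B$ are abelian varieties with $\Hom(A,B)=0$, then $\pi(A\times B)=\pi(A)\pi(B)$.
\end{lemma}

\begin{proof}
The two varieties have no simple isogeny factor in common. Hence $\Aut(A\times B)=\Aut(A)\times\Aut(B)$, and $\NS(A\times B)_\Q=\NS(A)_\Q\oplus\NS(B)_\Q$, see for instance \cite[Prop.~2.2]{HL}. Thus every Riemann form on $A\times B$ is the orthogonal sum of its restrictions to the factors. It is positive and unimodular if and only if both restrictions are.
\end{proof}

\subsection{Quotients of products of elliptic curves}

Let $X$ be as in \eqref{eq:X}. We divide the coordinates of $\Q^N$ into consecutive \emph{blocks} of sizes $n_1,\dots,n_s$. By our assumption on the curves $E_i$, the endomorphism algebra of $X$ is the algebra of block diagonal matrices
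\[ D:=M_{n_1}(\Q)\times\cdots\times M_{n_s}(\Q)\subset M_N(\Q). \]
The chosen symplectic bases give an identification $\rH_1(X,\Z)=\Z^N\oplus\Z^N$, under which $x\in D$ acts by $(u,w)\mapsto(xu,xw)$. The product polarization has the Riemann form
\[ \psi\big((u,w),(u',w')\big)=u\cdot w'-w\cdot u', \]
so its Rosati involution is the transposition $x\mapsto x^\tp$. By \cite[Prop.~5.2.1 and Thm.~5.2.4]{BL}, the elements of $\NS(X)_\Q$ are the forms
\[ \psi_q(y,y'):=\psi(qy,y'),\qquad q\in D,\quad q^\tp=q, \]
and $\psi_q$ is ample if and only if $q$ is positive definite. For $\gamma\in D$ we have $\gamma^*\psi_q=\psi_{\gamma^\tp q\gamma}$.

Let $L$ and $M$ be lattices lying between $4\Z^N$ and $\Z^N$, and let $M^\vee$ be the dual of $M$ with respect to the standard scalar product. We set
\[ \Lambda:=\tfrac14L\oplus M^\vee,\qquad A(L,M):=\rH_1(X,\R)/\Lambda. \]
Since $\Lambda$ lies between $\rH_1(X,\Z)$ and $\frac14\rH_1(X,\Z)$, we have $A(L,M)=X/G$ for a subgroup $G\subset X[4]$. Explicitly, if bars denote images in $(\Z/4)^N$, then
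\begin{equation}\label{eq:G}
G=\overline L\oplus\overline M^{\perp}\subset(\Z/4)^N\oplus(\Z/4)^N.
\end{equation}

\begin{prop}\label{dictionary}
Let $A=A(L,M)$.
\begin{itemize}
\item[(1)] For symmetric $q\in D$, the form $\psi_{4q}$ is integral and unimodular on $\Lambda$ if and only if $qL=M$. The principal polarizations of $A$ thus correspond to the positive definite symmetric $q\in D$ with $qL=M$.
\item[(2)] One has $\Aut(A)=\{\gamma\in D^\times \mid \gamma L=L,\ \gamma^\tp M=M\}$, and this group acts by $q\mapsto\gamma^\tp q\gamma$.
\end{itemize}
\end{prop}

\begin{proof}
The isogeny $X\to A$ identifies the endomorphism algebras and the rational N\'eron--Severi groups. Both summands of $\Lambda$ are isotropic for $\psi_{4q}$. Therefore this form is integral and unimodular exactly when $(u,w)\mapsto qu\cdot w$ is a perfect pairing $L\times M^\vee\to\Z$, that is, when $qL=M$. The automorphisms of $A$ are the $\gamma\in D^\times$ with $\gamma\Lambda=\Lambda$. This means $\gamma L=L$ and $\gamma M^\vee=M^\vee$, and the last condition is equivalent to $\gamma^\tp M=M$.
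\end{proof}

\section{Restrictions on unimodular forms of small rank}\label{sec:forms}

Throughout this section $m\in\{1,2,5\}$. Put
\[ \Gamma_m:=\{\gamma\in\GL_m(\Z)\mid\gamma\equiv I \pmod 2\}, \]
and let $\kq_m$ be the set of positive definite symmetric matrices in $\Gamma_m$. The group $\Gamma_m$ acts on $\kq_m$ by $q\mapsto\gamma^\tp q\gamma$. For $x=I+2y\in\Gamma_m$ we define
\[ \delta(x):=(y_{11},\dots,y_{mm})\bmod 2\ \in\F_2^m. \]
The map $\delta$ is a homomorphism and satisfies $\delta(x^\tp)=\delta(x)$. It is therefore constant on the orbits of $\Gamma_m$ in $\kq_m$.

We write $e_j$ for the standard basis vectors and $\one=(1,1,1,1,1)\in\F_2^5$. The \emph{weight} of a vector over $\F_2$ is the number of its non-zero entries. The following set of six vectors will be central to the construction:
\[ T:=\{0,\ \one+e_1,\ \dots,\ \one+e_5\}\subset\F_2^5. \]
For $1\leq j\leq5$ let $U_j\in M_5(\F_2)$ be the matrix whose $j$-th column is $e_j$ and whose $l$-th column, for $l\neq j$, is $\one+e_j+e_l$. The columns have odd weight, and any two of them have $0$ or $2$ non-zero entries in common. Hence $U_j^\tp U_j=I$.

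\begin{lemma}\label{frames}
Let $U\in M_m(\F_2)$ satisfy $U^\tp U=I$. Then, after a permutation of its rows, either $U=I$, or $m=5$ and $U=U_j$ for some $j$.
\end{lemma}

\begin{proof}
The columns of $U$ are distinct, pairwise orthogonal and of odd weight. If they all have weight $1$, then $U$ is a permutation matrix. This is always so for $m\leq2$, so let $m=5$. No column equals $\one$, since $\one$ is not orthogonal to any vector of odd weight.

Suppose that exactly $c\geq1$ columns have weight $3$. They are orthogonal to the other $5-c$ columns, which are distinct standard basis vectors. Their supports are thus $c$ distinct $3$-element subsets of a set with $c$ elements, which forces $c\geq4$. Any two of these subsets have exactly two elements in common. If $c=5$, their complements are five distinct, pairwise intersecting $2$-element subsets of $\{1,\dots,5\}$. This is impossible, because pairwise intersecting edges of a graph form a triangle or a star. Hence $c=4$.

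Let $j$ be the index of the column of weight $1$. After permuting the rows, this column is $e_j$. Each of the other four columns vanishes in row $j$ and in exactly one further row, and these four rows are distinct. Permuting them, we arrive at $U_j$.
\end{proof}

\begin{prop}\label{forms}
For $m=1,2$ the group $\Gamma_m$ acts transitively on $\kq_m$, and $\delta$ vanishes on $\kq_m$. For $m=5$ the map $\delta$ induces a bijection $\kq_5/\Gamma_5\to T$.
\end{prop}

\begin{proof}
By Hermite's inequality, a positive definite unimodular lattice of rank at most $5$ contains a non-zero vector of norm at most $(4/3)^2<2$. This vector has norm $1$ and splits off orthogonally. By induction, every $q\in\kq_m$ can be written as $q=B^\tp B$ with $B\in\GL_m(\Z)$.

The reduction $U$ of $B$ modulo $2$ satisfies $U^\tp U=I$. Permuting the rows of $B$ does not change $q$, so by Lemma \ref{frames} we may assume that $U=I$ or $U=U_j$. The entry $q_{ll}=\sum_a B_{al}^2$ is congruent modulo $4$ to the weight of the $l$-th column of $U$. Consequently $\delta(q)=0$ if $U=I$, and $\delta(q)=\one+e_j$ if $U=U_j$. All these cases occur, since $\GL_m(\Z)\to\GL_m(\F_2)$ is surjective.

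Finally, let $q=B^\tp B$ and $q'=B'^\tp B'$ be normalized in this way, and assume $\delta(q)=\delta(q')$. Then $B\equiv B'\pmod 2$. Hence $\gamma:=B^{-1}B'$ lies in $\Gamma_m$, and $\gamma^\tp q\gamma=q'$.
\end{proof}

\section{Abelian varieties with prescribed principal polarizations}\label{sec:construction}

Let $\Sigma$ be a system of linear equations over $\F_2$, not necessarily homogeneous, in the coordinates $t_{i,j}$ of $k$ unknown vectors $t_1,\dots,t_k\in\F_2^5$. We say that $t_i$ \emph{occurs} in an equation if one of its coordinates has a non-zero coefficient. We denote by $\Sol(\Sigma)$ the set of solutions of $\Sigma$ which lie in $T^k$. This section is devoted to the following result.

\begin{thm}\label{construction}
Let $\Sigma$ consist of $r$ equations. Then there exist a product $X$ as in \eqref{eq:X}, with all $n_i\in\{1,2,5\}$, and a quotient $A_\Sigma=A(L,M)$ of $X$, together with a bijection
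\[ P(A_\Sigma)\longrightarrow\Sol(\Sigma). \]
One has $\dim A_\Sigma\leq10k+2(r+5k)^2$. If every $t_i$ occurs in at most three equations, then $\dim A_\Sigma\leq132k+2r$.
\end{thm}

We divide the proof into four steps.

\subsection*{Step 1: the blocks}
We first adjoin new unknowns $t_{k+1},\dots,t_{2k}$ and the $5k$ equations
\begin{equation}\label{eq:twin}
t_{i,j}+t_{k+i,j}=0\qquad(1\leq i\leq k,\ 1\leq j\leq5).
\end{equation}
The solutions of the enlarged system in $T^{2k}$ correspond bijectively to $\Sol(\Sigma)$, and we identify the two sets. Write the enlarged system as
\[ \lambda_a(t)=\beta_a\qquad(1\leq a\leq R), \]
where $R=r+5k$, the $\lambda_a$ are linear forms and $\beta_a\in\F_2$. We call two indices $a\neq b$ \emph{linked} if some $t_i$ occurs in both $\lambda_a$ and $\lambda_b$.

We now define the blocks of $\Q^N$, and hence $X$, together with vectors $v_1,\dots,v_R\in\{0,1\}^N$. All components of the $v_a$ which are not mentioned are zero.
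\begin{itemize}
\item For each $1\leq i\leq2k$ we take a block of size $5$. On it, $v_a$ is the vector of coefficients of $t_i$ in $\lambda_a$.
\item For each linked pair $a<b$ we take a block of size $2$, on which $v_a=(1,0)$ and $v_b=(0,1)$.
\item For each linked pair $a<b$ we take one or two blocks of size $1$, on which $v_a=v_b=1$. Their number is chosen so that $v_a\cdot v_b$ is even.
\item Lastly, for each $a$ we take one or two blocks of size $1$, on which $v_a=1$. Their number is chosen so that $v_a\cdot v_a$ is even. We let $f_a$ be the standard basis vector of one of these blocks.
\end{itemize}
The vectors $v_a$ have the following properties.
\begin{itemize}
\item[(a)] If $a\neq b$ are not linked, there is no block on which both $v_a$ and $v_b$ are non-zero.
\item[(b)] All the products $v_a\cdot v_b$ are even.
\item[(c)] One has $f_a\cdot v_a=1$, and $f_a\cdot v_b=0$ for $b\neq a$.
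\item[(d)] On each block, the components of the $v_a$ span the whole space modulo $2$.
\end{itemize}
For the blocks of size $5$, property (d) is ensured by the equations \eqref{eq:twin}.

If $\ell$ is the number of linked pairs, then $N\leq10k+4\ell+2R$. Since $\ell\leq\binom R2$, we get $N\leq10k+2R^2$. Now assume that each of $t_1,\dots,t_k$ occurs in at most three of the original equations, and so in at most eight of the enlarged system. Two equations containing $t_{k+i}$ also contain $t_i$. Hence $\ell\leq\binom82k=28k$, and $N\leq132k+2r$.

\subsection*{Step 2: a homomorphism}
Put $\Gamma:=\prod_i\Gamma_{n_i}\subset D^\times$ and $\kq:=\prod_i\kq_{n_i}$. For $q\in\kq$ let $t(q)\in T^{2k}$ be the list of values of $\delta$ on the blocks of size $5$. By Proposition \ref{forms}, this gives a bijection
\begin{equation}\label{eq:classes}
\kq/\Gamma\longrightarrow T^{2k},\qquad q\longmapsto t(q).
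\end{equation}
For $x=I+2y\in\Gamma$ we define
\[ \Phi(x):=\big(v_a\cdot yv_b \bmod 2\big)_{a,b}\in M_R(\F_2). \]
Then $\Phi(xx')=\Phi(x)+\Phi(x')$ and $\Phi(x^\tp)=\Phi(x)^\tp$. Let $\ks\subset M_R(\F_2)$ be spanned by the matrix units $e_{ab}$ for which $a=b$ or $a,b$ are linked. By (a), the image of $\Phi$ lies in $\ks$. We call an element of $\Gamma$ a \emph{sign change} if it is the identity on all blocks of size greater than $1$. A sign change $\varepsilon$ satisfies $\varepsilon^\tp q\varepsilon=q$ for all $q\in D$.

\begin{lemma}\label{Phi}
The homomorphism $\Phi$ has the following properties.
\begin{itemize}
\item[(1)] For $q\in\kq$, the matrix $\Phi(q)$ is symmetric, and its $a$-th diagonal entry is $\lambda_a(t(q))$.
\item[(2)] Every strictly upper triangular matrix in $\ks$ lies in $\Phi(\Gamma)$.
\item[(3)] Every symmetric matrix in $\ks$ is the image of a sign change.
\end{itemize}
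\end{lemma}

\begin{proof}
(1) Write $q=I+2y$. As $y$ is symmetric, $v_a\cdot yv_a\equiv\sum_j(v_a)_j\,y_{jj}\pmod 2$. By Proposition \ref{forms}, the blocks of size $1$ and $2$ do not contribute to this sum. The blocks of size $5$ contribute $\lambda_a(t(q))$.

(2) Let $a<b$ be linked. The element of $\Gamma$ which is $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ on the corresponding block of size $2$, and the identity elsewhere, is mapped to $e_{ab}$.

(3) Changing the sign of $f_a$ gives $e_{aa}$. Changing the sign of one block of size $1$ attached to a linked pair $a<b$ gives $e_{aa}+e_{ab}+e_{ba}+e_{bb}$. These matrices span the symmetric matrices in $\ks$.
\end{proof}

\subsection*{Step 3: the lattices}
The next definition is a variant of the standard constructions of lattices from binary codes \cite[Ch.~5]{CS}. Set
\[ K:=\{u\in\Z^N\mid v_a\cdot u\text{ is even for all }a\},\qquad L:=\Z v_1+\cdots+\Z v_R+2K. \]
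As $K\supset2\Z^N$, the lattice $L$ lies between $4\Z^N$ and $\Z^N$. The $v_a$ are linearly independent modulo $2$ by (c), and they belong to $K$ by (b). Therefore
\begin{equation}\label{eq:LK}
L\cap2\Z^N=2K.
\end{equation}

\begin{lemma}\label{stabilizer}
An element $x\in D$ satisfies $xL=L$ if and only if $x\in\Gamma$ and $\Phi(x)=0$.
\end{lemma}

\begin{proof}
Suppose that $xL=L$. The projection of $L$ to the $i$-th block contains $4\Z^{n_i}$, and it surjects onto $\F_2^{n_i}$ by (d). It is thus equal to $\Z^{n_i}$. It follows that every block of $x$ lies in $\GL_{n_i}(\Z)$, and in particular the blocks of size $1$ are $\pm1$. Modulo $2$, the vector $xv_b$ is a linear combination of the $v_a$. By (c), the coefficient of $v_a$ is $f_a\cdot xv_b\equiv f_a\cdot v_b$. Hence $xv_b\equiv v_b\pmod 2$ for all $b$. Since $x$ is block diagonal, (d) now gives $x\in\Gamma$.

It remains to decide which $x=I+2y\in\Gamma$ preserve $L$. Any such $x$ preserves $K$ and has determinant $\pm1$. So $xL=L$ if and only if $2yv_b=xv_b-v_b$ lies in $L$ for all $b$. By \eqref{eq:LK} this means that $yv_b\in K$ for all $b$, which is the condition $\Phi(x)=0$.
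\end{proof}

By Lemma \ref{Phi}(3) there is a sign change $\sigma$ with $\Phi(\sigma)=\diag(\beta_1,\dots,\beta_R)$. Explicitly, we change the sign of $f_a$ whenever $\beta_a=1$. We define
\[ M:=\sigma L,\qquad A_\Sigma:=A(L,M). \]

\subsection*{Step 4: counting the polarizations}
As $\sigma^2=I$, the condition $qL=M$ reads $\sigma qL=L$. By Proposition \ref{dictionary} and Lemma \ref{stabilizer}, the principal polarizations of $A_\Sigma$ therefore correspond to the elements of
\[ \kq_\Sigma:=\{q\in\kq\mid\Phi(q)=\Phi(\sigma)\}. \]
If $\gamma\in\ker\Phi$, then also $\sigma\gamma^\tp\sigma\in\ker\Phi$, and so $\gamma^\tp M=M$. Hence $\Aut(A_\Sigma)=\ker\Phi$. By Lemma \ref{Phi}(1), we obtain a well-defined map
\[ P(A_\Sigma)=\kq_\Sigma/\ker\Phi\longrightarrow\Sol(\Sigma),\qquad q\longmapsto t(q). \]

To prove that it is surjective, take $t\in\Sol(\Sigma)$. By \eqref{eq:classes} there is $q\in\kq$ with $t(q)=t$. By Lemma \ref{Phi}(1), the matrix $\Phi(q)+\Phi(\sigma)\in\ks$ is symmetric with zero diagonal. We write it as $Y+Y^\tp$, with $Y\in\ks$ strictly upper triangular. By Lemma \ref{Phi}(2) there is $\gamma\in\Gamma$ with $\Phi(\gamma)=Y$. Then
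\[ \Phi(\gamma^\tp q\gamma)=Y^\tp+\Phi(q)+Y=\Phi(\sigma), \]
so $\gamma^\tp q\gamma$ is an element of $\kq_\Sigma$ which is mapped to $t$.

To prove that it is injective, let $q,q'\in\kq_\Sigma$ satisfy $t(q)=t(q')$. By \eqref{eq:classes} we have $q'=\gamma^\tp q\gamma$ for some $\gamma\in\Gamma$. Since $\Phi(q')=\Phi(q)$, the matrix $\Phi(\gamma)\in\ks$ is symmetric. Lemma \ref{Phi}(3) provides a sign change $\varepsilon$ with $\Phi(\varepsilon)=\Phi(\gamma)$. Then $\varepsilon\gamma\in\ker\Phi$ and $(\varepsilon\gamma)^\tp q(\varepsilon\gamma)=q'$. This completes the proof of Theorem \ref{construction}.\qed

\begin{rmk}
The matrix $\sigma$ is symmetric and satisfies $\sigma L=M$. By Proposition \ref{dictionary}(1), the class $\psi_{4\sigma}$ induces an isomorphism from $A_\Sigma$ to its dual. Thus $A_\Sigma$ is self-dual even when it has no principal polarization.
\end{rmk}

\section{Completeness of the range of $\pi$}\label{sec:range}

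To apply Theorem \ref{construction}, we single out the vectors $u\in T$ with $u_4=u_5$. They form the set
\[ T_0:=\{(0,0,0,0,0),\ (0,1,1,1,1),\ (1,0,1,1,1),\ (1,1,0,1,1)\}. \]
The following lemma can be read off from this list.

\begin{lemma}\label{gate}
The four points of $T_0$ are affinely independent. The map $u\mapsto(u_1,u_2)$ is a bijection $T_0\to\F_2^2$, and every $u\in T_0$ satisfies
\[ 1+u_4=(1+u_1)(1+u_2). \]
\end{lemma}

Given affine functions $\phi_1,\dots,\phi_k\colon\F_2^5\to\F_2$, we put
\[ Z_k:=\{(t_1,\dots,t_k)\in T_0^k\mid t_{i+1,2}=\phi_i(t_i)\text{ for }1\leq i<k\}. \]
This set does not depend on $\phi_k$. By Lemma \ref{gate}, a point of $Z_k$ is given by a free choice of $t_1\in T_0$ and of $t_{2,1},\dots,t_{k,1}\in\F_2$. Hence $\#Z_k=2^{k+1}$. The next lemma is a form of the usual digit-by-digit comparison of binary numbers.

\begin{lemma}\label{digits}
Let $k\geq1$ and $0\leq n\leq2^{k+1}$. Then $\phi_1,\dots,\phi_k$ can be chosen so that $\phi_k(t_k)$ vanishes at exactly $n$ points of $Z_k$.
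\end{lemma}

\begin{proof}
We argue by induction on $k$. The case $k=1$ holds because, by affine independence, every function on $T_0$ is the restriction of an affine function.

Let $k\geq2$. Replacing $\phi_k$ by $1+\phi_k$ exchanges $n$ and $2^{k+1}-n$, so we may assume that $n\leq2^k$. Choose $\phi_1,\dots,\phi_{k-1}$ so that $\phi_{k-1}(t_{k-1})$ vanishes at exactly $n$ points of $Z_{k-1}$, and put $\phi_k(u):=u_4$. By Lemma \ref{gate}, a point of $Z_k$ satisfies $t_{k,4}=0$ if and only if $t_{k,1}=0$ and $\phi_{k-1}(t_{k-1})=0$. There are exactly $n$ such points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $k:=\lfloor\log_2(n+2)\rfloor$, so that $k\geq1$, $n\leq2^{k+1}$ and $g\geq136k$. Choose $\phi_1,\dots,\phi_k$ as in Lemma \ref{digits}, and let $\Sigma$ be the system
\[ t_{i,4}=t_{i,5}\quad(1\leq i\leq k),\qquad t_{i+1,2}=\phi_i(t_i)\quad(1\leq i<k),\qquad\phi_k(t_k)=0. \]
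Then $\#\Sol(\Sigma)=n$. There are $2k$ equations, and every $t_i$ occurs in at most three of them. By Theorem \ref{construction} we have $\pi(A_\Sigma)=n$ and $\dim A_\Sigma\leq136k$. To reach dimension $g$, we multiply $A_\Sigma$ by distinct curves $E_i$ which have not been used so far. By Lemma \ref{mult} this does not change $\pi$.
\end{proof}

\section{Computing the number of principal polarizations}\label{sec:computing}

\subsection{Boolean circuits}
A \emph{circuit} of size $k$ with $h$ inputs, where $1\leq h\leq k$, is given by indices $1\leq a(i),b(i)<i$ for each $h<i\leq k$. An assignment $(z_1,\dots,z_h)\in\F_2^h$ is extended by the rule
\begin{equation}\label{eq:nor}
z_i=(1+z_{a(i)})(1+z_{b(i)})\qquad(h<i\leq k),
\end{equation}
and it is called \emph{satisfying} if $z_k=1$. In other words, we use only NOR gates. This is no restriction, as each of the operations NOT, OR and AND can be expressed by at most three such gates.

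\begin{proof}[Proof of Theorem \ref{main2}]
Consider the following system $\Sigma$:
\begin{align*}
&t_{i,4}=t_{i,5} &&(1\leq i\leq k),\\
&t_{i,1}=t_{i,2} &&(1\leq i\leq h),\\
&t_{i,1}=1+t_{a(i),4},\qquad t_{i,2}=1+t_{b(i),4} &&(h<i\leq k),\\
&t_{k,4}=0.
\end{align*}
Let $t\in T^k$ and put $z_i:=1+t_{i,4}$. The first line says that $t\in T_0^k$. By Lemma \ref{gate}, the second line leaves two possibilities for each $t_i$ with $i\leq h$, one for each value of $z_i$. By the same lemma, the third line determines $t_{h+1},\dots,t_k$ successively and gives \eqref{eq:nor}. The last line says that $z_k=1$.

Hence $t\mapsto(z_1,\dots,z_h)$ is a bijection from $\Sol(\Sigma)$ to the set of satisfying assignments. The number of equations is $3k-h+1\leq3k$. Theorem \ref{construction} now gives the required variety $A_\Sigma$, of dimension at most $10k+2(8k)^2\leq138k^2$.
\end{proof}

\subsection{The complexity of $\pi$}
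We use two standard facts. Satisfiability of Boolean formulas is NP-complete, by the Cook--Levin theorem, and counting their satisfying assignments is \#P-complete in the sense of Valiant. For both, see \cite[Chs.~2 and 17]{AB}.

\begin{proof}[Proof of Theorem \ref{main3}]
A Boolean formula can be converted in polynomial time into a circuit with the same satisfying assignments. From the circuit we write down the system $\Sigma$ above, the block sizes $n_i$, the vectors $v_a$ and the matrix $\sigma$. Generators of the group $G$ in \eqref{eq:G} are then found by linear algebra over $\F_2$ and $\Z/4$. All this takes polynomial time, and $\pi(X/G)$ equals the number of satisfying assignments. This proves (2) and the NP-hardness in (1).

It remains to show that the problem in (1) lies in NP. Let $G\subset X[4]$ be arbitrary, and write $H:=\rH_1(X,\Z)$ and $\Lambda:=\rH_1(X/G,\Z)$, so that $4\Lambda\subset H\subset\Lambda$. Suppose that $\psi_q$ is a principal polarization of $X/G$. Taking duals with respect to $\psi_q$ gives
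\[ H\subset\Lambda\subset q^{-1}H\subset\tfrac14\Lambda\subset\tfrac1{16}H. \]
Thus $q$ and $16q^{-1}$ are integral. Every block of $q$ is therefore a positive definite integral form of rank $m\leq5$ and determinant at most $16^5$.

Such forms fall into finitely many classes under $\GL_m(\Z)$, and hence also under the subgroup of matrices congruent to $I$ modulo $4$. Fix a finite list of representatives for the latter classes. The list does not depend on the input. An automorphism of $X$ which is congruent to $I$ modulo $4$ acts trivially on $X[4]$, so it descends to $X/G$. Consequently, if $X/G$ has a principal polarization, it has one whose blocks all belong to our list. This is a certificate of length $O(s)$, and one checks in polynomial time that the corresponding form is integral and unimodular on $\Lambda$.
\end{proof}

\section{Abelian varieties defined over $\Q$}\label{sec:Q}

So far the curves $E_i$ and their symplectic bases were arbitrary. We now make a specific choice. Let $p_1<p_2<\cdots$ be the primes congruent to $3$ modulo $4$, and set
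\[ E_i\colon\quad y^2=x\,(x+4p_i^2)\,\big(x+(p_i^2+1)^2\big). \]
The differences of the roots of the cubic are $\pm(2p_i)^2$, $\pm(p_i^2+1)^2$ and $\pm(p_i^2-1)^2$.

\begin{lemma}\label{curves}
The curves $E_i$ have no complex multiplication and are pairwise non-isogenous over $\C$. Their $4$-torsion points are defined over $\Q(\sqrt{-1})$. Moreover, $\rH_1(E_i,\Z)$ has a symplectic basis in which complex conjugation acts as $\diag(1,-1)$.
\end{lemma}

\begin{proof}
Modulo $p_i$ the cubic becomes $x^2(x+1)$, so $E_i$ has multiplicative reduction at $p_i$. Its $j$-invariant is therefore not integral, and $E_i$ has no complex multiplication. Let $l>i$. The prime $p_l$ does not divide $2p_i(p_i^2-1)$ because $p_l>p_i+1$, and it does not divide $p_i^2+1$ because $p_l\equiv3\pmod 4$. Hence $E_i$ has good reduction at $p_l$. Since potentially good reduction is preserved by isogenies, $E_i$ and $E_l$ are not isogenous.

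Let $y^2=(x-\alpha_1)(x-\alpha_2)(x-\alpha_3)$ be an elliptic curve with all $\alpha_j$ in a number field $F$. The point $(\alpha_1,0)$ is twice an $F$-rational point if $\alpha_1-\alpha_2$ and $\alpha_1-\alpha_3$ are squares in $F$ \cite[Thm.~4.2]{Kn}. For $E_i$ all differences of roots are squares in $\Q(\sqrt{-1})$, which proves the claim on the $4$-torsion.

Finally, the cubic has three real roots. The period lattice is thus generated by one real and one purely imaginary period. With suitable signs, these form the required basis.
\end{proof}

\begin{thm}\label{overQ}
With the curves and bases of Lemma \ref{curves}, every variety $A(L,M)$ has a model over $\Q$ over which all its endomorphisms and polarizations are defined.
\end{thm}

\begin{proof}
By Lemma \ref{curves}, every element of the absolute Galois group of $\Q$ acts on $X[4]=(\Z/4)^N\oplus(\Z/4)^N$ either trivially or by $(u,w)\mapsto(u,-w)$. The subgroup \eqref{eq:G} is stable under this action. Hence $A=X/G$ and the isogeny $X\to A$ are defined over $\Q$.

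The endomorphisms of $X$ are given by integer matrices, so they are defined over $\Q$, as is the product polarization. The Galois group therefore acts trivially on $\End(A_{\overline\Q})\otimes\Q$ and on $\Hom(A_{\overline\Q},A^\vee_{\overline\Q})\otimes\Q$. The assertion follows, because groups of homomorphisms between abelian varieties are torsion free.
\end{proof}

This applies to the varieties $A_\Sigma$, and the extra factors in the proof of Theorem \ref{main1} are among the $E_i$. We obtain the following.

\begin{cor}
For all integers $n\geq0$ and $g\geq136\log_2(n+2)$ there exists an abelian variety $A$ over $\Q$ of dimension $g$ such that, for every field $F$ of characteristic zero, $A_F$ has exactly $n$ principal polarizations up to automorphisms of $A_F$.
\end{cor}

\end{document}
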